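\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Int}{\mathrm{Int}}

\title[Rational MLE for quasi-independence: a short proof]{A short proof of the classification of quasi-independence models with rational maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coons and Sullivant proved that a two-way quasi-independence model has rational maximum likelihood estimator exactly when its bipartite graph is doubly chordal, and they expressed the estimator in terms of sums of the data over cliques. We give a short, self-contained proof of both statements. The clique sums depend only on the marginals, so the data may be replaced by a table of product form, on which the formula telescopes. For any other graph, a rational estimator would supply a rational inverse to a Laurent polynomial in one variable that has degree at least two as a rational map.
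\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

By work of Huh \cite{huh} and of Duarte, Marigliano, and Sturmfels \cite{dms}, a rational maximum likelihood estimator of a discrete model is always a ratio of products of linear forms. These results leave open which models in a given family have such an estimator. For two-way tables with structural zeros, closed formulas for special zero patterns are classical \cite[Chapter~5]{bfh}, and the complete answer was found by Coons and Sullivant \cite{cs}. The purpose of this paper is to give a simpler proof of their theorem, including the explicit formula (Theorems \ref{thm:Intro} and \ref{thm:Main}).

Fix a nonempty set $S \subseteq [m] \times [n]$. Its elements are called \emph{cells} and are written $ij$. A \emph{table} is a vector $u \in \R^S$. Its \emph{marginals} are the row sums $u_{i+}$ and the column sums $u_{+j}$, and its total is $u_{++}$.

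\begin{defn}
The \emph{quasi-independence model} $\Mcal_S$ consists of the tables $p$ with $p_{++}=1$ that can be written as $p_{ij} = s_i t_j$ for positive numbers $s_1, \dots, s_m, t_1, \dots, t_n$.
\end{defn}

\begin{defn}
Let $G_S$ be the bipartite graph whose vertices are the $m$ rows and $n$ columns and whose edges are the cells. It is \emph{doubly chordal bipartite} if no cycle of length at least $6$ has fewer than two chords.
\end{defn}

Thus a table is a weighting of the edges of $G_S$, with one marginal at each vertex.

\begin{thm}[{\cite[Theorem~1.3]{cs}}]\label{thm:Intro}
The maximum likelihood estimator of $\Mcal_S$ is rational if and only if $G_S$ is doubly chordal bipartite.
\end{thm}

The proof in \cite{cs} verifies that the proposed estimate lies in the model and has the correct marginals. The second verification, an induction over a poset of cliques, is the longest part of that paper. We carry out neither one. The true estimate has both properties automatically, and we show that the formula cannot distinguish it from the data.

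The combinatorial facts behind this are known. Maximal cliques through a common cell are nested; see \cite{avj}, \cite[Section~4.1]{acf}, and \cite[Proposition~6.2]{cs}. A clique in the formula never meets a $2 \times 2$ clique in just one cell; this underlies \cite[Proposition~7.5]{cs}, where it is used to check the binomial equations of the model. Our observation is that the same fact makes every clique sum a function of the marginals, after which the formula is a telescoping product. We reprove both facts below.

For the converse, \cite{cs} uses the Horn uniformization to pass to facial submodels, and then computes the maximum likelihood degrees of the minimal obstructions. Am\'endola, Oldekop, and Wiesmann \cite{aow} later generalized the first step using parameter continuation. We keep the same obstructions and the idea of moving the data to a face, which \cite{cs} traces to Geiger, Meek, and Sturmfels \cite{gms}. However, a single line of data is enough, and we need neither the Horn uniformization nor a count of critical points. The description of the rational models as toric fiber products by Coons, Harrington, and Paul \cite{chp} builds on \cite{cs} and is not used here.

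Section \ref{sec:MLE} recalls Birch's theorem. Section \ref{sec:NonRational} treats the graphs that are not doubly chordal bipartite. Section \ref{sec:Formula} states the formula, Section \ref{sec:Marginals} shows that its factors depend only on the marginals, and Section \ref{sec:Proof} completes the proof.

\section{Maximum Likelihood Estimates and their Marginals}\label{sec:MLE}

Let $u \neq 0$ be a nonnegative table. A \emph{maximum likelihood estimate}, or MLE, for $u$ is a point $\hat p = \hat p(u)$ of $\Mcal_S$ that maximizes $L(p \mid u) = \prod_{ij \in S} p_{ij}^{u_{ij}}$. We call $\hat u = u_{++}\, \hat p$ the \emph{fitted table}. The only statistical input we need is the following standard result \cite[Chapter~7]{sullivant}, whose proof we include for completeness.

\begin{thm}[Birch's Theorem]\label{thm:Birch}
The MLE exists if $u$ is positive. Whenever it exists, it is unique, and $\hat u$ has the same marginals as $u$.
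\end{thm}

\begin{proof}
The model is closed in the open probability simplex, since it is defined by linear conditions on $\log p$. For positive $u$, the likelihood tends to zero at the boundary of the simplex, so it attains its maximum on $\Mcal_S$.

Multiplying row $i$ of a maximizer $\hat p$ by $e^\theta$ and renormalizing changes $\log L$ by $\theta u_{i+} - u_{++} \log (1 + (e^\theta - 1)\hat p_{i+})$. The derivative at $\theta = 0$ must vanish, so $u_{i+} = \hat u_{i+}$. Columns are handled in the same way. For $p \in \Mcal_S$, the value $L(p \mid u)$ depends on $u$ only through its marginals, so it equals $L(p \mid \hat u)$. By Gibbs' inequality, the only maximizer of the latter is $\hat p$.
\end{proof}

\begin{defn}\label{def:Rational}
The model $\Mcal_S$ has \emph{rational MLE} if there are a vector $\Psi$ of rational functions and a nonzero polynomial $g$, divisible by their denominators, such that $\hat p(u) = \Psi(u)$ for all positive integer tables $u$ with $g(u) \neq 0$.
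\end{defn}

The same equality then holds for positive rational tables $u$ with $g(u) \neq 0$. Indeed, the rational function $\lambda \mapsto \Psi(\lambda u)$ equals $\hat p(\lambda u) = \hat p(u)$ for infinitely many integers $\lambda$, so it is constant.

\section{Models whose MLE is not Rational}\label{sec:NonRational}

In this section we treat all of the obstructions to rationality with one calculation.

\begin{thm}\label{thm:NonRational}
If $G_S$ is not doubly chordal bipartite, then the MLE of $\Mcal_S$ is not rational.
\end{thm}

\begin{proof}
Choose a shortest cycle among those of length at least $6$ with at most one chord, and let $H$ be the subgraph induced on its vertices. If there is a chord, it cuts the cycle into two shorter chordless cycles, which must both have length $4$. Hence $H$ consists of an edge $e$ and $r$ internally disjoint paths of length $2k+1$ between the ends of $e$, where
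\[
r = 1 \text{ and } k \geq 2, \qquad \text{or} \qquad r = 2 \text{ and } k = 1.
\]
Let $u(\tau)$ be the table with entry $\tau$ on $e$, entries $1, 0, 1, \dots, 0, 1$ along each path, and zeros outside $H$.

Suppose that $\Psi$ and $g$ are as in Definition \ref{def:Rational}. Fix a positive integer table $v$ with $g(v) \neq 0$, and put
\[
w = (1 - \epsilon)\, u(\tau) + \epsilon v.
\]
For each positive integer $\tau$, the polynomial $\epsilon \mapsto g(w)$ is nonzero at $\epsilon = 1$. So for all small rational $\epsilon > 0$ we have $\hat w = w_{++} \Psi(w)$. Write a coordinate of $w_{++}\Psi(w)$ as $\epsilon^d P(\tau, \epsilon)/Q(\tau, \epsilon)$, where $P$ and $Q$ are polynomials not divisible by $\epsilon$. The entries of $\hat w$ lie between $0$ and $w_{++}$, so they stay bounded as $\epsilon \to 0$, which forces $d \geq 0$. Therefore, for all large integers $\tau$, the limit $q = \lim_{\epsilon \to 0} \hat w$ exists and is given by rational functions of $\tau$.

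The table $q$ is nonnegative, and by Theorem \ref{thm:Birch} it has the marginals of $u(\tau)$. These are zero at the vertices outside $H$. Since $H$ is induced, $q$ is supported on the edges of $H$. The marginals at the interior vertices of the paths are $1$, so along the $\ell$th path the entries of $q$ are
\[
1 - x_\ell,\ x_\ell,\ 1 - x_\ell,\ \dots,\ x_\ell,\ 1 - x_\ell
\]
for some $x_\ell \in [0,1]$. The marginal at an end of $e$ then gives $q_e = \tau + \sum_{\ell} x_\ell$.

The $\ell$th path and $e$ form a cycle. Any table of the form $(s_i t_j)$ has equal products over the two perfect matchings of this cycle, and so does the limit $q$. That is,
\[
q_e\, x_\ell^k = (1 - x_\ell)^{k+1}.
\]
In particular $x_\ell \neq 0$. Since $(1-x)^{k+1}/x^k$ is strictly decreasing on $(0,1]$, the $x_\ell$ have a common value $x = x(\tau)$. Hence
\[
f(x(\tau)) = \tau, \qquad \text{where} \qquad f(x) = \frac{(1-x)^{k+1}}{x^k} - r x.
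\]
This holds for infinitely many $\tau$, so it is an identity of rational functions. Degrees of rational maps of the projective line multiply under composition, so $f$ has degree one. But if $k \geq 2$, then $f$ has a multiple pole at $0$, and if $(r,k) = (2,1)$, then $f(x) = x^{-1} - 2 - x$ has poles at both $0$ and $\infty$. In either case $f$ has degree at least two, a contradiction.
\end{proof}

\begin{ex}
When $(r,k) = (2,1)$, the graph $H$ is the double square of \cite{cs}. With dots for structural zeros, the tables in the proof are
\[
u(\tau) = \begin{bmatrix} 0 & 1 & \cdot \\ 1 & \tau & 1 \\ \cdot & 1 & 0 \end{bmatrix}
\qquad \text{and} \qquad
q = \begin{bmatrix} x & 1-x & \cdot \\ 1-x & \tau + 2x & 1-x \\ \cdot & 1-x & x \end{bmatrix},
\]
where $x^2 + (\tau + 2)x - 1 = 0$.
\end{ex}

\section{Statement of the Clique Formula}\label{sec:Formula}

We now state the full theorem, in the notation of \cite{cs}.

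\begin{defn}
A \emph{clique} is a nonempty subset of $S$ of the form $X \times Y$. For a cell $ij$, write $\Max(ij)$ for the set of inclusion-maximal cliques that contain $ij$. Among the intersections of two distinct members of $\Max(ij)$, the inclusion-maximal ones form the set $\Int(ij)$. For a table $u$ and a clique $R$, put $u(R) = \sum_{ij \in R} u_{ij}$; this sum is denoted $R^+$ in \cite{cs}.
\end{defn}

\begin{thm}[{\cite[Theorem~5.4]{cs}}]\label{thm:Main}
The model $\Mcal_S$ has rational MLE if and only if $G_S$ is doubly chordal bipartite. In that case, for every table $u$ whose MLE exists, and in particular for every positive table,
\begin{equation}\label{eqn:Formula}
\hat p_{ij} = \frac{u_{i+}\, u_{+j} \prod_{C \in \Int(ij)} u(C)}{u_{++} \prod_{D \in \Max(ij)} u(D)} \qquad \text{for all } ij \in S.
\end{equation}
\end{thm}

\begin{ex}
Let $S$ be $[3] \times [3]$ with the cell $33$ removed, as in \cite[Example~2.5]{cs}. The members of $\Max(11)$ are $D_1 = [2] \times [3]$ and $D_2 = [3] \times [2]$, and the only member of $\Int(11)$ is $C = [2] \times [2]$. All three clique sums can be read from the marginals:
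\[
u(D_1) = u_{1+} + u_{2+}, \quad u(D_2) = u_{+1} + u_{+2}, \quad u(C) = u_{1+} + u_{2+} - u_{+3}.
\]
The next section shows that this always happens.
\end{ex}

\section{Clique Sums as Functions of the Marginals}\label{sec:Marginals}

Throughout this section, $G_S$ is doubly chordal bipartite. The first lemma uses only that no $6$-cycle has exactly one chord, and the second only that every cycle of length at least $6$ has a chord.

\begin{lemma}\label{lem:Chain}
For each cell $ij$, there are sets $X_1 \subsetneq \dots \subsetneq X_k$ and $Y_1 \supsetneq \dots \supsetneq Y_k$ such that
\begin{align*}
\Max(ij) &= \{X_a \times Y_a \mid 1 \leq a \leq k\}, \\
\Int(ij) &= \{X_a \times Y_{a+1} \mid 1 \leq a < k\}.
\end{align*}
Moreover, $\{i\} \times Y_1$ is all of row $i$ of $S$, and $X_k \times \{j\}$ is all of column $j$.
\end{lemma}

\begin{proof}
Let $X \times Y$ and $X' \times Y'$ belong to $\Max(ij)$, and suppose that there are $x \in X \setminus X'$ and $x' \in X' \setminus X$. By maximality, there are $y' \in Y'$ with $xy' \notin S$ and $y \in Y$ with $x'y \notin S$. Then $i, y, x, j, x', y'$ is a $6$-cycle whose only chord is $ij$, which is impossible. So the row sets of the members of $\Max(ij)$ form a chain. The columns of a maximal clique are the common neighbors of its rows, and vice versa, so the column sets form a strict chain in the opposite order.

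For $a < b$, the $a$th and $b$th cliques intersect in $X_a \times Y_b \subseteq X_a \times Y_{a+1}$. The sets $X_a \times Y_{a+1}$ are pairwise incomparable, so they are the maximal intersections. Finally, row $i$ of $S$ is a clique containing $ij$, so its columns lie in some $Y_a$, and hence in $Y_1$. The argument for column $j$ is symmetric.
\end{proof}

To a cycle of $G_S$, associate the table with entries $+1$ and $-1$ alternately along the cycle and zeros elsewhere; it is defined up to sign. The table of a $4$-cycle is called a \emph{basic move}, and its support is a $2 \times 2$ clique. The next lemma is standard; compare \cite[Chapter~10]{aht}.

\begin{lemma}\label{lem:Moves}
Every table with zero marginals is a linear combination of basic moves.
\end{lemma}

\begin{proof}
The support of a nonzero such table has no vertex of degree one, so it contains a cycle. Subtracting a multiple of the table of this cycle shrinks the support. Hence the tables of cycles span. A cycle of length at least $6$ has a chord, which cuts it into two shorter cycles. With suitable signs, their tables cancel on the chord and add up to the table of the original cycle. Induction on the length finishes the proof.
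\end{proof}

\begin{prop}\label{prop:Marginals}
Let $R \in \Max(ij) \cup \Int(ij)$ for some cell $ij$. If the tables $u$ and $v$ have the same marginals, then $u(R) = v(R)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Moves}, it is enough to show that $z(R) = 0$ for each basic move $z$ whose support $Q$ meets $R$. The hypothesis on $R$ is a condition on the maximal cliques that contain $R$, so it remains true when $ij$ is replaced by any other cell of $R$. We may therefore assume that $ij \in Q \cap R$.

In the notation of Lemma \ref{lem:Chain}, we have $R = X_a \times Y_{a'}$ with $a' \in \{a, a+1\}$, and $Q \subseteq X_b \times Y_b$ for some $b$. If $b \leq a$, then both rows of $Q$ lie in $X_a$, so $Q \cap R$ is a union of columns of $Q$. Otherwise $b \geq a'$, so both columns of $Q$ lie in $Y_{a'}$, and $Q \cap R$ is a union of rows of $Q$. Every row and column of $z$ sums to zero, so $z(R) = 0$.
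\end{proof}

\section{Evaluating the Formula on the Fitted Table}\label{sec:Proof}

\begin{proof}[Proof of Theorems \ref{thm:Intro} and \ref{thm:Main}]
By Theorem \ref{thm:NonRational}, it remains to prove \eqref{eqn:Formula} when $G_S$ is doubly chordal bipartite. By Theorem \ref{thm:Birch} and Proposition \ref{prop:Marginals}, no factor on the right-hand side of \eqref{eqn:Formula} changes when $u$ is replaced by $\hat u$.

The table $\hat u$ is a positive multiple of a point of $\Mcal_S$, so it has the form $(s_i t_j)$ with $s$ and $t$ positive. Its sum over a clique $X \times Y$ is therefore $s(X)\, t(Y) > 0$, where $s(X) = \sum_{x \in X} s_x$ and $t(Y) = \sum_{y \in Y} t_y$. By Lemma \ref{lem:Chain}, the right-hand side of \eqref{eqn:Formula} equals
\[
\frac{s_i\, t(Y_1) \cdot s(X_k)\, t_j \cdot \prod_{a=1}^{k-1} s(X_a)\, t(Y_{a+1})}{u_{++} \prod_{a=1}^{k} s(X_a)\, t(Y_a)}
= \frac{s_i t_j}{u_{++}} = \hat p_{ij}. \qedhere
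\]
\end{proof}

\begin{rmk}
When $u$ has zero entries, the MLE may fail to exist in $\Mcal_S$. As long as the denominators in \eqref{eqn:Formula} are nonzero, the table $F(u)$ given by the formula still maximizes the likelihood over the closure of $\Mcal_S$. To see this, add $\epsilon > 0$ to every entry of $u$ to obtain $u_\epsilon$. Then $F(u_\epsilon) \in \Mcal_S$, and for all $p \in \Mcal_S$,
\[
L(F(u_\epsilon) \mid u) \geq L(F(u_\epsilon) \mid u_\epsilon) \geq L(p \mid u_\epsilon).
\]
Letting $\epsilon \to 0$ gives $L(F(u) \mid u) \geq L(p \mid u)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{aow}
C.~Am\'endola, J.~Oldekop, and M.~Wiesmann, \emph{The maximum likelihood degree of toric models is monotonic}, arXiv:2507.02719 (2025).

\bibitem{avj}
J.~Amilhastre, M.~C.~Vilarem, and P.~Janssen, \emph{Complexity of minimum biclique cover and minimum biclique decomposition for bipartite domino-free graphs}, Discrete Appl. Math. 86 (1998), 125--144.

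\bibitem{aht}
S.~Aoki, H.~Hara, and A.~Takemura, \emph{Markov Bases in Algebraic Statistics}, Springer, 2012.

\bibitem{acf}
N.~Apollonio, M.~Caramia, and P.~G.~Franciosa, \emph{On the Galois lattice of bipartite distance hereditary graphs}, arXiv:1406.0154 (2014).

\bibitem{bfh}
Y.~M.~Bishop, S.~E.~Fienberg, and P.~W.~Holland, \emph{Discrete Multivariate Analysis: Theory and Practice}, Springer, 2007.

\bibitem{chp}
J.~I.~Coons, H.~A.~Harrington, and N.~C.~Paul, \emph{Geometry of rational quasi-independence models as toric fiber products}, arXiv:2405.13897 (2024).

\bibitem{cs}
J.~I.~Coons and S.~Sullivant, \emph{Quasi-independence models with rational maximum likelihood estimator}, J. Symbolic Comput. 104 (2021), 917--941. Numbering follows arXiv:2006.06832.

\bibitem{dms}
E.~Duarte, O.~Marigliano, and B.~Sturmfels, \emph{Discrete statistical models with rational maximum likelihood estimator}, Bernoulli 27 (2021), 135--154.

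\bibitem{gms}
D.~Geiger, C.~Meek, and B.~Sturmfels, \emph{On the toric algebra of graphical models}, Ann. Statist. 34 (2006), 1463--1492.

\bibitem{huh}
J.~Huh, \emph{Varieties with maximum likelihood degree one}, J. Algebr. Stat. 5 (2014), 1--17.

\bibitem{sullivant}
S.~Sullivant, \emph{Algebraic Statistics}, Graduate Studies in Mathematics 194, American Mathematical Society, 2018.

\end{thebibliography}

\end{document}
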